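# Sharp minimax estimation of the angular power spectrum from observations on part of the sphere

Claude

*Autonomous unpublished manuscript*

**ABSTRACT. We study the minimax risk for estimating one coefficient $S_\ell$ of the spectrum of an isotropic Gaussian field, observed once on a subset of the sphere, when the increments of the spectrum are of order $\ell^{-\beta}$ with $\beta\le 1/2$. The risk is $O(\ell^{-2\beta})$ on every set of positive area, which proves a conjecture of Marceca, Romero and Speckbacher. We find its order for all domains with piecewise analytic boundary. For connected domains and $\beta<1/2$ we also find the exact asymptotic constant, except for at most one value of $\beta$. The answer depends on how the domain meets its antipodal image. On a hemisphere the risk has order $\log\ell/\ell$, and tangential contacts produce an infinite family of polynomial rates.**

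## 1 Introduction

The law of a centred isotropic Gaussian field on the sphere is determined by its angular power spectrum $(S_\ell)$. In cosmology and geophysics this sequence has to be estimated from a single realisation, usually known only on a region $\Omega$.

On the whole sphere, the $2\ell+1$ harmonic coefficients of degree $\ell$ give an unbiased estimator with variance $2S_\ell^2/(2\ell+1)$. This sets the benchmark $1/\ell$ for the mean squared error. Restriction to $\Omega$ couples different degrees, and several methods deal with this coupling. They include the pseudo-spectrum of Peebles (1973) and Hivon et al. (2002), the quadratic likelihood estimator of Tegmark (1997) and the multitaper estimators described by Dahlen and Simons (2008). Szapudi et al. (2001) divide the empirical correlation function by that of the mask, and Chon et al. (2004) combine this with a taper in the distance variable.

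A minimax theory was given by Marceca, Romero and Speckbacher (2026), for spectra with increments of order $\ell^{-\beta}$ and domains with piecewise analytic boundary. For $\beta>1/2$ they find rates that do not depend on the domain. For $\beta\le1/2$ the geometry matters. If every distance occurs in $\Omega$ with a density bounded away from zero, the rate is $1/\ell$. If the diameter of $\Omega$ is less than $\pi$, they place the risk between multiples of $\ell^{-2\beta}$ and $\ell^{-2\beta}\log^{10}\ell$, and conjecture that the lower bound is the right order. Domains of neither kind are left open, with the expectation that many of them have rate $1/\ell$.

We settle both questions. The conjecture holds, and it needs no regularity of $\Omega$. For the remaining domains we give a formula for the rate, which shows that none of them has rate $1/\ell$ when $\beta<1/2$. We then compute exact constants. Depending on the regime, the risk is asymptotic either to the variance of an unbiased estimator or to a squared bias given by a discrete Bohr–Favard problem.

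Our estimators are of the correlation function type mentioned above. The lower bounds use the principle of a hardest one-dimensional subproblem (Donoho and Liu, 1991). They also use perturbations of the covariance at distances that are not observed, as do Marceca et al. (2026).

Section 2 introduces the model and the geometric function that governs the risk. Section 3 contains the estimators and the main results, and Section 4 gives examples. The proofs are in the appendix.

## 2 The observation model and the distribution of observable distances

Let $\sigma$ be the surface measure on $\mathbb S^2$ and $\vartheta$ the geodesic distance. Let $\Pi_n$ be the projection onto the spherical harmonics of degree $n$. For a bounded sequence $S\ge0$, let $X$ be the centred Gaussian process indexed by $L^2(\mathbb S^2)$ with covariance operator $T_S=\sum_nS_n\Pi_n$. Given a measurable set $\Omega$ with $\sigma(\Omega)>0$, we observe
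$$X(f),\qquad f\in L^2(\Omega).$$

**Definition 1.** For $0<\beta\le1$ and $M>0$, let $\mathcal F_\beta(M)$ consist of the sequences with
$$0\le S_n\le M,\qquad |S_{n+1}-S_n|\le M(n+1)^{-\beta},\qquad n\ge0 .$$
The minimax risk is
$$R_\ell=\inf_{\hat S}\ \sup_{S\in\mathcal F_\beta(M)}\mathbb E_S\big[(\hat S-S_\ell)^2\big].$$

Asymptotic statements refer to $\ell\to\infty$. The symbol $\sim$ means that the ratio tends to one. Constants in $\lesssim$ and $\asymp$ may depend on $\Omega$ and $\beta$.

We write $P_n=P_n(\cos\theta)$ for the Legendre polynomials and put $\langle u,v\rangle=\int_0^\pi uv\sin\theta\,d\theta$. A function on $[0,\pi]$ is called smooth if its even $2\pi$-periodic extension is $C^\infty$. Its Legendre coefficients then decay faster than every power.

Let $p(\theta)$ be the probability that both points of a uniformly distributed pair at distance $\theta$ lie in $\Omega$. Then
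$$\iint_{\Omega\times\Omega}u(\vartheta(x,y))\,d\sigma(x)\,d\sigma(y)=8\pi^2\langle u,p\rangle,\qquad p=\frac1{4\pi}\sum_n\|\Pi_n1_\Omega\|_{L^2}^2\,P_n, \tag{1}$$
where the second identity is the Funk–Hecke formula. In particular, $p$ is continuous and $p(0)=\sigma(\Omega)/4\pi>0$. We put
$$Z=\{\theta\in[0,\pi]:p(\theta)=0\}.$$
Marceca et al. (2026) call $\Omega$ *distance thick* if $Z=\emptyset$, and *distance deficient* if its diameter is less than $\pi$.

**Assumption 1.** On each side of each $\theta_0\in Z$ within $[0,\pi]$, either $p$ vanishes near $\theta_0$, or
$$p(\theta_0\pm x)\sim c\,x^\kappa|\log x|^m\qquad(x\downarrow0)$$
for some $c,\kappa>0$ and $m\ge0$, which may depend on $\theta_0$ and on the side.

Under this assumption, $Z$ is finite or contains an interval.

Following Marceca et al. (2026, Definition 2.2), a compact domain has *piecewise analytic boundary* if it is a subgraph in a chart centred at any boundary point. The graph is that of a continuous function whose restrictions to the two sides of $0$ extend analytically across $0$. We allow several components.

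If two distinct analytic half-arcs issue from one point and are parametrised by arc length $s$, their distance has order $s^q$ for an integer $q\ge1$. We call $q$ their order of contact.

**Proposition 1.** *Let $\Omega$ have piecewise analytic boundary. Then $p$ is Lipschitz continuous and satisfies Assumption 1. If $\Omega$ is connected, exactly one of the following holds.*

1. *$\Omega\cap(-\Omega)$ has positive area. Then $Z=\emptyset$.*
2. *$\Omega\cap(-\Omega)$ has area zero and length $\mathcal L>0$. Then $Z=\{\pi\}$ and $p(\pi-x)\sim\mathcal Lx/(4\pi^2)$.*
3. *$\Omega\cap(-\Omega)$ is finite and nonempty. Then $Z=\{\pi\}$ and $p(\pi-x)\asymp x^{1+1/q}$, where $q$ is the largest order of contact between half-arcs of $\partial\Omega$ and $-\partial\Omega$.*
4. *$\Omega\cap(-\Omega)$ is empty. Then $Z=[D,\pi]$, where $D<\pi$ is the diameter of $\Omega$.*

## 3 Minimax estimation with distance weights

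Let $\mathcal W$ be the space of functions $u=\sum_na_n(u)P_n$ with $\|u\|_{\mathcal W}=\sum_n|a_n(u)|<\infty$. For such $u$ put
$$S[u]=\sum_na_n(u)S_n,$$
so that $S[P_\ell]=S_\ell$.

For a smooth $\psi$ that vanishes near $Z$, let $A_\psi$ be the operator on $L^2(\Omega)$ with kernel $(4\pi)^{-1}(\psi/p)(\vartheta(x,y))$. We show in the appendix that it has trace class. With its eigenvalues $\lambda_i$ and orthonormal eigenfunctions $e_i$, define
$$\hat S(\psi)=\sum_i\lambda_iX(e_i)^2,\qquad V(\psi)=\int_0^\pi\frac{\psi^2}{p}\,\sin\theta\,d\theta .$$
Thus each pair of observations is weighted inversely to the frequency with which its distance occurs in $\Omega$.

**Proposition 2.** *Let $0<\beta\le1$.*

*(a) If $\psi$ is smooth and vanishes near $Z$, then for all $S\in\mathcal F_\beta(M)$,*
$$\mathbb E_S\hat S(\psi)=S[\psi],\qquad \operatorname{Var}_S\hat S(\psi)\le M^2V(\psi).$$

*(b) If $Z$ is finite and $\psi$ is smooth with $\psi=0$ on $Z\setminus\{\pi\}$, then*
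$$R_\ell\le\sup_{S\in\mathcal F_\beta(M)}(S[\psi]-S_\ell)^2+M^2V(\psi).$$

The first theorem requires no geometric assumption. Its upper bound is attained by $\hat S(\eta P_\ell)$ for one fixed taper $\eta$. Its lower bound is expressed through the block averages
$$\bar p_j=\ell\int_{j/\ell}^{(j+1)/\ell}p(\theta)\,d\theta .$$

**Theorem 1.** *Let $0<\beta\le1/2$ and let $\Omega$ be any measurable set of positive area. There are absolute constants $c,K>0$ and a constant $C=C(\Omega)$ such that, for $\ell\ge1$ and with $1/0=\infty$,*
$$cM^2\min\Big\{\ell^{-2\beta},\ \ell^{-2}\sum_{K\le j\le\pi\ell-K}\frac1{\bar p_j}\Big\}\le R_\ell\le CM^2\ell^{-2\beta}.$$
*In particular, $R_\ell\asymp M^2\ell^{-2\beta}$ whenever $Z$ contains an interval. This includes all distance deficient sets.*

Under Assumption 1 the lower bound is sharp in the remaining cases too.

**Theorem 2.** *Let $0<\beta\le1/2$. If Assumption 1 holds and $Z$ is finite, then*
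$$R_\ell\asymp M^2\min\{\ell^{-2\beta},v_\ell\},\qquad v_\ell=\frac1\ell\int_{\{\theta\in[0,\pi]:\ \operatorname{dist}(\theta,Z)\ge1/\ell\}}\frac{d\theta}{p(\theta)} .$$

By Proposition 1, these two theorems determine the rate for every domain with piecewise analytic boundary. Since $p$ is then Lipschitz continuous, any isolated zero forces $v_\ell\gtrsim\log\ell/\ell$. Hence, for $\beta<1/2$, such a domain has rate $1/\ell$ if and only if it is distance thick.

To state the exact constants, put $V_\ell=V(P_\ell)$ and, for $0<D\le\pi$,
$$B(D)=\inf\Big\{\sum_{k\in\mathbb Z}|g_k|:\ (1-e^{i\theta})\sum_{k}g_ke^{ik\theta}=1\ \text{ for all }\theta\in[D,2\pi-D]\Big\}.$$

**Theorem 3.** *Let $0<\beta<1/2$.*

*(a) Suppose that $Z=\emptyset$, or that $Z=\{\pi\}$ and Assumption 1 holds with $\kappa<2-2\beta$. Then*
$$R_\ell\sim M^2V_\ell .$$
*If $Z=\emptyset$, then $V_\ell\sim(\pi\ell)^{-1}\int_0^\pi d\theta/p$. If $p(\pi-x)\sim cx$, then $V_\ell\sim\log\ell/(\pi c\ell)$.*

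*(b) Suppose that $Z=[D,\pi]$. If $D=\pi$, suppose also that Assumption 1 holds with $\kappa>2-2\beta$. Then*
$$R_\ell\sim B(D)^2M^2\ell^{-2\beta}.$$
*Moreover, $\frac12\lfloor\pi/D\rfloor\le B(D)\le\pi/(2D)$. In particular, $B(D)=\pi/(2D)$ when $\pi/D$ is an integer.*

## 4 Discussion and examples

For a connected domain with piecewise analytic boundary and $\beta<1/2$, the results combine as follows.

| $\Omega\cap(-\Omega)$ | $R_\ell/M^2$ |
|---|---|
| positive area | $\sim(\pi\ell)^{-1}\int_0^\pi d\theta/p$ |
| area zero, length $\mathcal L>0$ | $\sim4\pi\log\ell/(\mathcal L\,\ell)$ |
| finite and nonempty, $2\beta<1-1/q$ | $\sim V_\ell\asymp\ell^{-1+1/q}$ |
| finite and nonempty, $2\beta=1-1/q$ | $\asymp\ell^{-2\beta}$ |
| finite and nonempty, $2\beta>1-1/q$ | $\sim\frac14\ell^{-2\beta}$ |
| empty | $\sim B(D)^2\ell^{-2\beta}$ |

In the first row, the effective fraction of the sky for a single multipole is the harmonic mean of $p$. It is at most the area fraction $p(0)$.

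For a hemisphere, $p(\theta)=(\pi-\theta)/(2\pi)$ and $R_\ell\sim2M^2\log\ell/\ell$. Every smaller cap has rate $\ell^{-2\beta}$, with constant $M^2$ at radius $45^\circ$ and $\frac94M^2$ at radius $30^\circ$. For even $q$, the domain $\{(x,y,z)\in\mathbb S^2:z\ge y^q\}$ touches its antipodal image to order $q$. Its rate is $\ell^{-\max(2\beta,\,1-1/q)}$.

A common mask in cosmology keeps two antipodal caps of radius $r$. For $r>\pi/4$ this set is distance thick. For $r<\pi/4$ it misses an interval of distances, so the rate is $\ell^{-2\beta}$ although the diameter is $\pi$. For $r=\pi/4$, the function $p$ near $\pi/2$ is proportional to the area of a thin lens between two caps, which has order $|\theta-\pi/2|^{3/2}$. Theorem 2 then gives the rate $\ell^{-\max(2\beta,1/2)}$.

We do not determine the constant in the fourth row of the table, for $\beta=1/2$, or for zero sets $Z$ other than those in Theorem 3. For irregular sets that violate Assumption 1 and miss no interval of distances, we obtain only the two bounds of Theorem 1.

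## A Appendix: Proofs for the geometry and the estimator

By scaling we take $M=1$ from now on. Primes denote derivatives in $\theta$, and $\Delta u=u''+\cot\theta\,u'$.

We use the following classical facts. The product $P_\ell P_j$ is a convex combination of the $P_n$ with $|n-\ell|\le j$ (the Adams–Neumann formula). Also (Szegő, 1975, Chapters 4 and 7 and Theorem 8.21.13),
$$\cos\theta\,P_n=\frac{(n+1)P_{n+1}+nP_{n-1}}{2n+1},\qquad \Delta P_n=-n(n+1)P_n,\qquad \langle P_n,P_n\rangle=\frac{2}{2n+1}, \tag{2}$$
$$|P_n|\le\min\{1,(n\sin\theta)^{-1/2}\},\qquad \sin\theta\,|P_n'|\lesssim(n\sin\theta)^{1/2}, \tag{3}$$
$$n\sin\theta\,P_n^2=\frac{1+\sin((2n+1)\theta)}{\pi}+O\Big(\frac1{n\sin\theta}\Big)\quad\text{for }n\sin\theta\ge1 . \tag{4}$$
The operator on $L^2(\mathbb S^2)$ with kernel $u(\vartheta(x,y))$ is $2\pi\sum_n\langle u,P_n\rangle\Pi_n$.

### Proof of Proposition 1

Let $e_\theta=(\sin\theta,0,\cos\theta)$. Then $p(\theta)$ is the Haar measure of
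$$\{g\in SO(3):ge_0\in\Omega,\ ge_\theta\in\Omega\}.$$
If exactly one of $ge_\theta$ and $ge_{\theta'}$ lies in $\Omega$, then $ge_\theta$ is within $|\theta-\theta'|$ of $\partial\Omega$. This event has probability $O(|\theta-\theta'|)$, so $p$ is Lipschitz continuous.

The displayed sets form a compact subanalytic family. By Comte, Lion and Rolin (2000), the volume of the fibres of such a family is a polynomial in finitely many globally subanalytic functions of the parameter and their logarithms. In one variable these functions have convergent one-sided Puiseux expansions. Therefore, for small $x>0$,
$$p(\theta_0\pm x)=\sum_{j\le J}F_j(x)|\log x|^j$$
with Puiseux series $F_j$. Either all $F_j$ vanish, or the leading term has the form required in Assumption 1.

Now let $\Omega$ be connected with diameter $D$. Its interior is connected and dense in $\Omega$. Every $\theta<D$ is thus a distance between interior points, and $p>0$ on $[0,D)$. Since $p(\pi)=\sigma(\Omega\cap(-\Omega))/4\pi$, cases 1 and 4 follow.

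In the other cases $D=\pi$, and the interiors of $\Omega$ and $-\Omega$ are disjoint. The intersection $\Omega\cap(-\Omega)$ lies in both boundaries, so it consists of finitely many points and arcs. Moreover, $p(\pi-x)$ is the probability that a uniform pair $(y,y')$ at distance $x$ has $y\in\Omega$ and $y'\in-\Omega$.

*Case 2.* Remove discs of radius $r$ around the corners, the isolated contact points and the ends of the common arcs. Pairs with $y$ in these discs contribute $O(rx)$. For $x$ small in terms of $r$, all other pairs straddle a common arc, along which $\Omega$ and $-\Omega$ lie on opposite sides.

A point at distance $s<x$ from the arc has a fraction $\pi^{-1}\arccos(s/x)+o(1)$ of its circle of radius $x$ on the other side. This integrates over $0<s<x$ to $x/\pi+o(x)$. Divide by $4\pi$, let $x\to0$, and then let $r\to0$.

*Case 3.* Let $N(x)$ be the area of the set of points within $x$ of both $\Omega$ and $-\Omega$. Such points are within $x$ of both boundaries. Two half-arcs with contact of order $q'$ contribute an area of order $x\cdot x^{1/q'}$, so $N(x)\asymp x^{1+1/q}$. Clearly $p(\pi-x)\le N(x)$.

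For the converse, every point of $\Omega$ is the vertex of a sector in $\Omega$ of fixed angle and radius, and likewise for $-\Omega$. For two open planar sectors with a common vertex, the pairs at unit distance with one point in each sector form a nonempty open set. By compactness in the orientations, such pairs within a fixed disc have measure bounded below. This persists if the vertices are moved slightly.

After rescaling, there are $c,L>0$ with the following property for small $x$. Each point counted in $N(cx)$ is the centre of a disc of radius $Lx$ that contributes $\gtrsim x^2$ to $p(\pi-x)$. We can choose $\gtrsim N(cx)/x^2$ disjoint discs of this kind. Hence $p(\pi-x)\gtrsim N(cx)$. $\square$

### Proof of Proposition 2

(a) By the product formula, $\mathcal W$ is a commutative Banach algebra, generated by $1$ and $\cos\theta$. A character that sends $\cos\theta$ to $z$ satisfies $|P_n(z)|\le1$ for all $n$, which forces $z\in[-1,1]$. All characters are therefore point evaluations, and elements without zeros are invertible.

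By (1), $p\in\mathcal W$. Choose a smooth $h\ge0$ that is positive on $Z$ and zero on the support of $\psi$. Then $\psi/p=\psi/(p+h)\in\mathcal W$. The operator on $L^2(\mathbb S^2)$ with kernel $(4\pi)^{-1}\psi/p$ has trace norm $\|\psi/p\|_{\mathcal W}$, so its compression $A_\psi$ has trace class.

The kernel of $\Pi_n$ is $(2n+1)P_n/4\pi$. By (1),
$$\operatorname{tr}(A_\psi\Pi_n)=(n+\tfrac12)\langle\psi,P_n\rangle=a_n(\psi),\qquad \|A_\psi\|_{\rm HS}^2=\tfrac12V(\psi).$$
The Gaussian quadratic form $\hat S(\psi)$ therefore has mean $\operatorname{tr}(A_\psi T_S)=S[\psi]$ and variance $2\|T_S^{1/2}A_\psi T_S^{1/2}\|_{\rm HS}^2\le V(\psi)$.

(b) Let $\zeta$ be an even $C^\infty$ function on $\mathbb R$, supported in $[-1,1]$, with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For large $N$ put
$$\psi_N=\psi\Big(1-\sum_{\theta_0\in Z}\zeta(N(\theta-\theta_0))\Big).$$
Part (a) applies to $\psi_N$, and $V(\psi_N)\le V(\psi)$. It suffices to show that $S[\psi\,\zeta(N(\cdot-\theta_0))]\to0$ as $N\to\infty$, uniformly in $S$. Constants in the rest of this proof may depend on $\psi$.

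Write $\|f\|^2=\langle f,f\rangle$. Splitting at $n=N$ and applying the Cauchy–Schwarz inequality with (2) gives
$$\sum_n\frac{|a_n(f)|}{(n+1)^\gamma}\lesssim N^{1-\gamma}\|f\|+N^{-1-\gamma}\|\Delta f\|,\qquad 0\le\gamma\le\tfrac12. \tag{5}$$

If $\theta_0<\pi$, take $f=\psi\,\zeta(N(\cdot-\theta_0))$. Since $\psi(\theta_0)=0$, we have $\|f\|\lesssim N^{-3/2}$ and $\|\Delta f\|\lesssim N^{1/2}$. Then (5) with $\gamma=0$ gives $|S[f]|\lesssim N^{-1/2}$.

If $\theta_0=\pi$, write $\psi\,\zeta(N(\cdot-\pi))=(1-\cos\theta)f$. Now $\|f\|\lesssim N^{-1}$ and $\|\Delta f\|\lesssim N$. The recurrence in (2) and the increment condition give
$$|S[(1-\cos\theta)P_n]|\le2(n+1)^{-\beta}.$$
So (5) with $\gamma=\min(\beta,1/2)$ yields $|S[(1-\cos\theta)f]|\lesssim N^{-\gamma}$. $\square$

## B Appendix: Asymptotics of the minimax risk

The first lemma describes how a fixed taper mixes neighbouring degrees.

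**Lemma 1.** *Let $\eta=\sum_k\eta_ke^{ik\theta}$ be smooth, and write $\eta P_\ell=\sum_{k\ge-\ell}K_\ell(k)P_{\ell+k}$. Then*
$$\sum_kK_\ell(k)=\eta(0),\qquad \sup_\ell|K_\ell(k)|\le C_r(1+|k|)^{-r}\ \text{ for every }r,\qquad \lim_{\ell\to\infty}K_\ell(k)=\eta_k .$$

*Proof.* The first claim follows by setting $\theta=0$. The product formula gives $|K_\ell(k)|\le\sum_{j\ge|k|}|a_j(\eta)|$, which proves the second.

If $\eta$ is a polynomial in $\cos\theta$, the third follows from the recurrence in (2), whose two coefficients tend to $1/2$. The general case follows by approximation, since $|K_\ell(k)|$ and $|\eta_k|$ are at most $\|\eta\|_{\mathcal W}$. $\square$

We shall combine this with the bound
$$|S_{\ell+k}-S_\ell|\le2|k|\,\ell^{-\beta},\qquad \ell\ge1,\ k\ge-\ell. \tag{6}$$
For $k\ge-\ell/2$ it follows by summing increments, and for $k<-\ell/2$ from $0\le S\le1$.

For the lower bounds, let $u$ be a bounded real function on $[0,\pi]$ and put $\delta_n=\langle u,P_n\rangle$. The operator $\sum_n\delta_n\Pi_n$ has kernel $u/2\pi$. By (1), the eigenvalues $\mu_i$ of its compression to $L^2(\Omega)$ satisfy
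$$\sum_i\mu_i^2=2\langle u^2,p\rangle,\qquad \sup_i|\mu_i|\le\sup_n|\delta_n|. \tag{7}$$
Under a spectrum $S_n=s+t\delta_n$ with constant $s$, the observation is therefore equivalent to a sequence of independent $N(0,s+t\mu_i)$ variables.

**Lemma 2.** *Suppose that $\delta_\ell>0$ and $|\delta_n|\le\Lambda\,\delta_\ell\,(\ell/(n+1))^\beta$ for all $n\ge0$. Then, for $0<\varepsilon\le1/4$,*
$$R_\ell\ge\left(\frac{\langle u^2,p\rangle}{(1-2\varepsilon)^2\delta_\ell^2}+\frac{\pi^2\Lambda^2\ell^{2\beta}}{\varepsilon^2}\right)^{-1}.$$

*Proof.* Normalise $\delta_\ell=1$. For $|t|\le T=\varepsilon\ell^{-\beta}/\Lambda$ we have $|t\delta_n|\le\varepsilon(n+1)^{-\beta}$. Thus $S=1-\varepsilon+t\delta$ belongs to $\mathcal F_\beta(1)$, and estimating $S_\ell$ amounts to estimating $t$.

By (7), the Fisher information of any finite number of the independent coordinates is at most
$$\frac12\sum_i\frac{\mu_i^2}{(1-\varepsilon+t\mu_i)^2}\le\frac{\langle u^2,p\rangle}{(1-2\varepsilon)^2}.$$
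The prior density $T^{-1}\cos^2(\pi t/2T)$ on $[-T,T]$ has Fisher information $\pi^2/T^2$. By the van Trees inequality (Gill and Levit, 1995), the Bayes risk is at least the reciprocal of the sum of these two quantities. Martingale convergence of the posterior means extends the bound to the whole sequence. $\square$

### Proof of Theorem 1

*Upper bound.* Choose a smooth $\eta$ with $\eta(0)=1$, supported where $p>p(0)/2$. By Proposition 2(a), Lemma 1 and (6), the bias of $\hat S(\eta P_\ell)$ is
$$\sum_kK_\ell(k)(S_{\ell+k}-S_\ell)=O(\ell^{-\beta}).$$
Its variance is at most $\sup(\eta^2/p)\,\langle P_\ell,P_\ell\rangle=O(1/\ell)$. Since $\beta\le1/2$, the upper bound follows.

*Lower bound.* All constants in this part are absolute. Fix a nonzero $C^\infty$ function $\varphi\ge0$ supported in $(0,1)$. For weights $b_j\ge0$, $K\le j\le\pi\ell-K$, with $\sum_jb_j=\ell^2$, put
$$w(\theta)=\sum_jb_j\,\varphi(\ell\theta-j),\qquad u=-\frac{\Delta(wP_\ell)}{\ell(\ell+1)} .$$
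The Laplacian suppresses the low degrees:
$$\delta_n=\frac{n(n+1)}{\ell(\ell+1)}\,\langle wP_\ell,P_n\rangle . \tag{8}$$

If $K$ is large enough, (4) shows that
$$\int\varphi(\ell\theta-j)P_\ell^2\sin\theta\,d\theta\asymp\ell^{-2}$$
uniformly in $j$. Hence $\delta_\ell\asymp1$.

Next, $\Delta(wP_\ell)=-\ell(\ell+1)wP_\ell+2w'P_\ell'+P_\ell\Delta w$, and $|\cot\theta|\lesssim\ell$ on the support of $w$. By (3),
$$|u|+|wP_\ell|\lesssim b_j(\ell\sin\theta)^{-1/2}\quad\text{on }[j/\ell,(j+1)/\ell]. \tag{9}$$
Using (3) again, both $\langle u,P_n\rangle$ and $\langle wP_\ell,P_n\rangle$ are $O((\ell/n)^{1/2})$ for $n\ge1$. So $|\delta_n|\lesssim(\ell/n)^{1/2}$ for $n\ge\ell$, while (8) gives $|\delta_n|\lesssim1$ for $n<\ell$. As $\beta\le1/2$, Lemma 2 applies with an absolute constant $\Lambda$.

Finally, (9) gives
$$\langle u^2,p\rangle\lesssim\ell^{-2}\sum_jb_j^2\,\bar p_j .$$
With $b_j$ proportional to $1/\bar p_j$, the right-hand side equals $\ell^2/\sum_j\bar p_j^{-1}$. If some $\bar p_j$ is zero, we put all the weight on that block and it vanishes. Lemma 2 with $\varepsilon=1/4$ completes the proof. $\square$

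### Proof of Theorem 2

Assumption 1 and continuity imply
$$p(\theta')\asymp p(\theta)\quad\text{whenever }|\theta-\theta'|\le\tfrac12\operatorname{dist}(\theta,Z). \tag{10}$$
In particular, on each side of each $\theta_0\in Z$,
$$\frac{\ell^{-2}}{p(\theta_0\pm1/\ell)}\lesssim v_\ell. \tag{11}$$

*Lower bound.* Consider the blocks of Theorem 1 at distance at least $2/\ell$ from $Z$. On each of them $p\asymp\bar p_j$. They cover the domain of integration of $v_\ell$, apart from boundedly many intervals of length $O(1/\ell)$. By (10), $p$ on each such interval is comparable to its values on a neighbouring block. Hence $\ell^{-2}\sum_j1/\bar p_j\gtrsim v_\ell$, and Theorem 1 applies.

*Upper bound.* If some exponent $\kappa$ is at least $2$, then (11) gives $v_\ell\gtrsim(\log\ell)^{-m}\gtrsim\ell^{-2\beta}$, and Theorem 1 suffices. Suppose therefore that all exponents are less than $2$.

Let $Q_\ell$ be the Lagrange polynomial in $\cos\theta$ that interpolates $P_\ell$ on $Z\setminus\{\pi\}$, with $Q_\ell=0$ if this set is empty. The nodes are fixed and lie in $(0,\pi)$. So (3) gives
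$$\|Q_\ell\|_{\mathcal W}+\|Q_\ell'\|_\infty\lesssim\ell^{-1/2}.$$
Apply Proposition 2(b) to $\psi=P_\ell-Q_\ell$. The squared bias is $S[Q_\ell]^2\lesssim1/\ell\lesssim v_\ell$. We bound $V(\psi)$ in three parts.

- At distance at least $1/\ell$ from $Z$, we have $\psi^2\sin\theta\lesssim1/\ell$. This region contributes $O(v_\ell)$.
- Near a zero $\theta_0<\pi$, (3) gives $|\psi(\theta_0\pm x)|\lesssim\ell^{1/2}x$. Each side contributes at most a multiple of
$$\ell\int_0^{1/\ell}\frac{x^2\,dx}{p(\theta_0\pm x)}\lesssim\frac{\ell^{-2}}{p(\theta_0\pm1/\ell)} .$$
- If $\pi\in Z$, then $|\psi|\lesssim1$ and $\kappa<2$. The neighbourhood of $\pi$ contributes at most a multiple of
$$\int_0^{1/\ell}\frac{x\,dx}{p(\pi-x)}\lesssim\frac{\ell^{-2}}{p(\pi-1/\ell)} .$$

By (11), $V(\psi)\lesssim v_\ell$. $\square$

### Proof of Theorem 3(a)

Put $\kappa=0$ if $Z=\emptyset$. Proposition 2(b) gives $R_\ell\le V_\ell$, and the preceding proof gives $V_\ell\lesssim v_\ell$. Moreover,
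$$v_\ell\lesssim\ell^{-1}\log\ell+\ell^{\kappa-2}=o(\ell^{-2\beta}).$$
Theorem 2 therefore shows that $V_\ell\asymp v_\ell$.

For the lower bound, fix a small $\varepsilon>0$. Choose $w\in C^1[0,\pi)$ with
$$1-\varepsilon\le wp\le1,\qquad |w'(\pi-x)|\le C_\varepsilon\,w(\pi-x)/x .$$
If $Z=\{\pi\}$, this is achieved by taking a multiple of $x^{-\kappa}|\log x|^{-m}$ near $\pi$ and approximating $1/p$ uniformly elsewhere. If $Z=\emptyset$, uniform approximation suffices.

Put $x_\ell=\varepsilon/\ell$ and $u=wP_\ell1_{[0,\pi-x_\ell]}$. For large $\ell$, the part of $V_\ell$ coming from $\theta>\pi-x_\ell$ is at most
$$\int_0^{x_\ell}\frac{x\,dx}{p(\pi-x)}\le C\varepsilon^{2-\kappa}V_\ell,$$
with $C$ independent of $\varepsilon$. Thus
$$\delta_\ell\ge(1-\varepsilon)(1-C\varepsilon^{2-\kappa})V_\ell,\qquad \langle u^2,p\rangle\le\delta_\ell. \tag{12}$$

We now check the hypothesis of Lemma 2, with constants depending on $\varepsilon$. By (10), $\int_0^{\pi-x_\ell}w\,d\theta\lesssim\ell v_\ell$. For $n\ge\ell/2$, (3) therefore gives $|\delta_n|\lesssim(\ell/n)^{1/2}v_\ell$.

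For $n<\ell/2$, use the Wronskian $W=\sin\theta\,(P_\ell'P_n-P_\ell P_n')$. It satisfies
$$W(0)=0,\qquad W'=\big(n(n+1)-\ell(\ell+1)\big)P_\ell P_n\sin\theta,\qquad |W|\lesssim(\ell\sin\theta)^{1/2}.$$
Integration by parts yields
$$|\delta_n|\lesssim\ell^{-3/2}\Big(w(\pi-x_\ell)\,x_\ell^{1/2}+\int_{x_\ell}^\pi\frac{w(\pi-x)}{x^{1/2}}\,dx\Big)\lesssim\ell^{-3/2}x_\ell^{-1/2}\int_0^{\pi-x_\ell}w\,d\theta\lesssim v_\ell .$$

So Lemma 2 applies with $\Lambda$ independent of $\ell$. Since $\ell^{2\beta}\delta_\ell\to0$, it gives $R_\ell\ge(1-o(1))(1-2\varepsilon)^2\delta_\ell$. Use (12) and let $\varepsilon\to0$.

It remains to evaluate $V_\ell$. If $Z=\emptyset$, the formula follows from (3), (4), dominated convergence and the Riemann–Lebesgue lemma.

Suppose that $p(\pi-x)\sim cx$, and fix a small $x_0$. The ranges $x<1/\ell$ and $x>x_0$ contribute $O(1/\ell)$ to $V_\ell$. By (4) and integration by parts in the oscillating term,
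$$\int_{1/\ell}^{x_0}P_\ell(\cos x)^2\,\frac{\sin x}{x}\,dx=\frac{\log\ell+O(1)}{\pi\ell}.$$
Let $\ell\to\infty$ and then $x_0\to0$. $\square$

### Proof of Theorem 3(b)

Write $E=[D,2\pi-D]$ and $B=B(D)$.

*Upper bound.* Points and closed arcs are sets of spectral synthesis (Katznelson, 2004, Chapter VIII). That is, an absolutely convergent Fourier series vanishing on $E$ is a limit, in the $\ell^1$ norm of the coefficients, of such series vanishing near $E$.

Apply this to the difference between a nearly optimal $g$ in the definition of $B$ and a $C^\infty$ function equal to $(1-e^{i\theta})^{-1}$ near $E$. After mollifying the approximant, we obtain $g\in C^\infty$ with $\sum_k|g_k|\le B+\varepsilon$ such that
$$\eta=1-(1-e^{i\theta})g$$
vanishes near $E$. We have $\eta(0)=1$. For every bounded real sequence $s$ with $s_0=0$,
$$\Big|\sum_k\eta_ks_k\Big|=\Big|\sum_kg_k(s_{k+1}-s_k)\Big|\le(B+\varepsilon)\sup_k|s_{k+1}-s_k|. \tag{13}$$
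Replacing $\eta_k$ by $\frac12\operatorname{Re}(\eta_k+\eta_{-k})$ preserves this bound, the value at $0$ and the vanishing near $E$. So we may take $\eta$ real and even.

The estimator $\hat S(\eta P_\ell)$ has variance $O(1/\ell)=o(\ell^{-2\beta})$. To bound its bias, fix $J$. Put $s_k=\ell^\beta(S_{\ell+k}-S_\ell)$ for $|k|\le J$, and continue $s$ by constants on both sides. Then $\sup_k|s_{k+1}-s_k|\le1+o(1)$. By Lemma 1 and (6), uniformly in $S$,
$$\ell^\beta\big(S[\eta P_\ell]-S_\ell\big)=\sum_k\eta_ks_k+O(1/J)+o(1).$$
Apply (13), and let $\ell\to\infty$, $J\to\infty$ and $\varepsilon\to0$ in this order. This gives $\limsup\ell^{2\beta}R_\ell\le B^2$.

*Lower bound for $D<\pi$.* Let $U=(D,\pi)\cup(\pi,2\pi-D)$. For $h\in C_c^\infty(U)$ put $h_k=(2\pi)^{-1}\int he^{ik\theta}d\theta$. We claim that
$$B=\sup\big\{|h_0|:\ h\in C_c^\infty(U),\ \sup_k|h_{k+1}-h_k|\le1\big\}. \tag{14}$$
Indeed, $g\in\ell^1$ satisfies the constraint defining $B$ if and only if $h_0=\sum_kg_k(h_k-h_{k+1})$ for all $h\in C_c^\infty(U)$. Here we use continuity of the Fourier series and $\overline U=E$. So (14) is the Hahn–Banach theorem in $c_0$, whose dual is $\ell^1$.

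After symmetrising as above, choose a real even $h$ in (14) with $h_0\ge B-\varepsilon$. Put $u=\ell hP_\ell$. With $K_\ell$ from Lemma 1 for the function $h$,
$$\delta_{\ell+k}=\frac{\ell}{\ell+k+1/2}\,K_\ell(k).$$
These numbers converge to $h_k$ and are $O((1+|k|)^{-2})$ uniformly in $\ell$. Consequently,
$$\limsup_{\ell\to\infty}\ \sup_n\Big(\frac{n+1}{\ell}\Big)^\beta|\delta_{n+1}-\delta_n|\le1 .$$
For large $\ell$, both spectra
$$S^\pm=\tfrac12\pm(1-\varepsilon)\ell^{-\beta}\delta \tag{15}$$
therefore belong to $\mathcal F_\beta(1)$. Since $up=0$, (7) shows that they give the same law on $\Omega$. Hence $R_\ell\ge(1-\varepsilon)^2\ell^{-2\beta}\delta_\ell^2$, where $\delta_\ell\to h_0$. Let $\varepsilon\to0$.

*The bounds on $B$.* Let $\nu=\lfloor\pi/D\rfloor$, and let $\tau$ be the $2\nu$-periodic sequence with $\tau_k=\nu/2-|k|$ for $|k|\le\nu$. Since $\tau_{k+\nu}=-\tau_k$, it is a combination of exponentials whose frequencies are odd multiples of $\pi/\nu$. These all lie in $E$. Every $g$ in the definition of $B$ thus satisfies
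$$\frac\nu2=\tau_0=\sum_kg_k(\tau_k-\tau_{k+1})\le\sum_k|g_k| .$$

For $D=\pi$, the constant $g=1/2$ gives $B=1/2$. For $D<\pi$, take $h$ as in (14) and let $f$ be the piecewise linear interpolant of $(h_k)$. Then $|f'|\le1$, and the Fourier transform of $f$ vanishes on $(-D,D)$. Bohr's inequality for bounded functions with such a spectral gap states that $\|f\|_\infty\le\frac\pi{2D}\|f'\|_\infty$ (Hörmander, 1954). Hence $B\le\pi/(2D)$.

*Lower bound for $D=\pi$.* Let $\chi$ be $C^\infty$ and supported in $[1-\varepsilon,1+\varepsilon]$, with $0\le\chi\le1$ and $\chi(1)=1$. Put
$$\delta_n=\tfrac12(-1)^{n-\ell}\chi(n/\ell),\qquad u=\sum_n(n+\tfrac12)\,\delta_nP_n .$$
The increments of $\delta$ are at most $1$ and vanish for $n>(1+\varepsilon)\ell$. So the spectra (15) belong to $\mathcal F_\beta(1)$ for large $\ell$.

We have $P_n(-t)=(-1)^nP_n(t)$. The localisation estimate for smoothly truncated Legendre sums (Narcowich, Petrushev and Ward, 2006) therefore gives
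$$|u(\pi-x)|\le C_{r,\chi}\,\ell^2(1+\ell x)^{-r}\qquad\text{for every }r .$$
Choose $\kappa'\in(2-2\beta,\kappa)$. Then $p(\pi-x)\lesssim x^{\kappa'}$, and so
$$\ell^{-2\beta}\langle u^2,p\rangle\lesssim\ell^{2-2\beta-\kappa'}\to0 .$$
By (7), the Kullback–Leibler divergence between the two laws tends to zero, and so does their total variation distance. The two-point bound gives $R_\ell\ge(1-o(1))(1-\varepsilon)^2\ell^{-2\beta}/4$. Since $B(\pi)=1/2$, letting $\varepsilon\to0$ completes the proof. $\square$
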